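\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[ruled]{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MIS}{\texttt{MIS}}
\newcommand{\Step}{\mathtt{Step}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\loss}{\mathrm{loss}}

\begin{document}

\title{Short Proofs for Stable Instances of the Independent Set Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of Maximum Independent Set is $\gamma$-\textit{stable}, in the sense of Bilu and Linial, if one and the same set is the unique optimum however the weights are scaled by factors in $[1,\gamma]$. Angelidakis, Awasthi, Blum, Chatziafratis and Dan (2019) showed that this set can be found in polynomial time for $\gamma=1+\varepsilon$ on planar graphs, for $\gamma=\widetilde{O}(\Delta/\sqrt{\log\Delta})$ on graphs of maximum degree $\Delta$, and for $\gamma=k-1$ on $k$-colorable graphs. We give short proofs of all three results.

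On planar graphs, we run Baker's approximation scheme repeatedly and forbid it to delete vertices of the current solution. One averaging inequality then gives both a robust and a certified algorithm, and the same deletion shows that the Sherali-Adams relaxation is integral at the original number of rounds. On bounded-degree graphs, we scale up the weights of an approximate solution and read vertices of the optimum off the standard LP. On $k$-colorable graphs, one random exchange suffices.

The new proofs also give more. The robust planar algorithm takes time $2^{O(1/\varepsilon)}$ times a fixed polynomial, rather than $n^{O(1/\varepsilon)}$. The bounded-degree algorithm no longer needs polynomially bounded weights, and a short additional argument lowers its threshold to $\widetilde{O}(\Delta/\log\Delta)$.
\end{abstract}

\section{Introduction}

In the Maximum Independent Set problem (\MIS{}), we are given a graph $G=(V,E,w)$ on $n$ vertices with weights $w:V\to\R_{>0}$, and we look for a set $S$ of pairwise non-adjacent vertices that maximizes $w(S)=\sum_{u\in S}w_u$. The problem is NP-hard even on planar graphs of bounded degree. Bilu and Linial~\cite{BL} asked whether such problems become tractable when the answer does not depend on the precise values of the weights.

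\begin{definition}[perturbation and stability~\cite{BL}]\label{def:stable}
Let $\gamma\geq 1$. Weights $w'$ form a $\gamma$-perturbation of $w$ if $w_u\leq w'_u\leq\gamma w_u$ for all $u\in V$. The instance is $\gamma$-stable if some set $I^*$ is the unique maximum independent set under every $\gamma$-perturbation.
\end{definition}

An algorithm for stable instances may do anything on other inputs. Two stronger notions restrict this freedom.

\begin{definition}[robust~\cite{MMV} and certified~\cite{MM} algorithms]
A robust algorithm for $\gamma$-stable instances, on every input, either outputs a maximum independent set or correctly declares that the input is not $\gamma$-stable. A $\gamma$-certified algorithm, on every input, outputs a $\gamma$-perturbation together with a maximum independent set for the perturbed weights.
\end{definition}

Our subject is the main result of Angelidakis et al.~\cite{AABCD}, which has three parts (Theorems 3.3, 3.7, 3.10 and 7.2 in the arXiv version).

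\begin{theorem}[\cite{AABCD}]\label{thm:main}
\hfill
\begin{enumerate}
\item[(a)] For $k\geq2$, the standard LP is integral on $(k-1)$-stable instances on $k$-colorable graphs. Hence these instances have a robust polynomial-time algorithm.
\item[(b)] Given an $\alpha$-approximation algorithm for graphs of maximum degree at most $\Delta$, one can solve $\lceil\sqrt{2\Delta\alpha}\,\rceil$-stable instances on such graphs, with polynomially bounded integer weights, in polynomial time. In particular, stability $\widetilde{O}(\Delta/\sqrt{\log\Delta})$ suffices.
\item[(c)] Fix $\varepsilon>0$. On $(1+\varepsilon)$-stable planar instances, level $3\lceil 2/\varepsilon\rceil+5$ of the Sherali-Adams hierarchy is integral, and there is a robust polynomial-time algorithm. Planar instances with polynomially bounded integer weights have a polynomial-time $(1+\varepsilon)$-certified algorithm.\footnote{Theorem 7.2 of~\cite{AABCD} mentions the range $\varepsilon\geq1/\mathrm{poly}(n)$, but its algorithm takes time $n^{O(1/\varepsilon)}$. We take $\varepsilon$ to be fixed, as the introduction of~\cite{AABCD} does. Polynomial time for $\varepsilon=1/(n+1)$ would solve unweighted planar \MIS{} exactly.}
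\end{enumerate}
\end{theorem}

Here $\widetilde{O}$ hides factors polynomial in $\log\log\Delta$. We do not revisit the other results of~\cite{AABCD}, such as those on general graphs and Node Multiway Cut.

\paragraph{Motivation.} Behind each part of Theorem~\ref{thm:main} stands a classical approximation algorithm, and the work lies in passing from approximation to exact recovery. Our aim is to show that this passage needs very little beyond the definition of stability.

\paragraph{Related Work.} In~\cite{AABCD}, part~(a) combines half-integrality of the LP, a rounding of Hochbaum~\cite{Hoc} and an integrality criterion of Makarychev, Makarychev and Vijayaraghavan~\cite{MMV}. Part~(b) replaces each vertex by a number of copies proportional to its weight, and analyzes a maximum matching between the copies through Hall's theorem. Part~(c) adapts a Sherali-Adams rounding of Magen and Moharrami~\cite{MagM}, which samples solutions on overlapping strips and reconciles them on the overlaps. This rounding is passed to the criterion of~\cite{MMV} and to the framework of Makarychev and Makarychev~\cite{MM} for certified algorithms.

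The closest later work is by Bumpus, Jansen and Venne~\cite{BJV}, who showed that certified algorithms on planar graphs can be obtained by local re-optimization in the style of Baker~\cite{Bak}, with no LP hierarchy. They prove a general theorem for problems with suitable local improvement properties. From it they derive $(1+\varepsilon)$-certified algorithms with running time $f(1/\varepsilon)\,n^{O(1)}$, for polynomially bounded weights, for a family of problems that includes Vertex Cover, the complement of \MIS{}. Our planar algorithm shares the idea of re-optimizing along Baker's layers. It is specific to \MIS{}, but its step is an unconstrained call to \MIS{} on an induced subgraph, so no local solution has to be merged into a global one. It also covers the robust algorithm for arbitrary weights and the integrality statement.

We borrow three further ideas. Averaging the stability inequality over a random solution, and closing the gap to the optimum geometrically, both appear in~\cite{MMV}. The random color class comes from~\cite{Hoc}. In part~(b) we keep the outline of~\cite{AABCD}: show that $I^*$ is heavy, use an approximate solution to find some of its vertices, and recurse.

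\paragraph{Our results.} We prove all of Theorem~\ref{thm:main}, and we use no earlier theorem about stability.
\begin{itemize}
\item \textbf{Planar graphs:} Baker's scheme loses a small fraction of the weight of the optimum. If it deletes layers in adjacent pairs and spares the current solution $I$, it loses only a small fraction of the part of the optimum that $I$ misses (Lemma~\ref{lem:step}). All three claims of part~(c) follow from this construction. The algorithms are deterministic and use no LP.
\item \textbf{Graphs with small chromatic number:} One inequality, valid for every feasible LP solution, proves part~(a) without half-integrality (Lemma~\ref{lem:color}). At the all-$\frac12$ vector, it also gives the bound on $w(I^*)$ needed for part~(b).
\item \textbf{Graphs with bounded degree:} We replace the matching construction by one perturbation of the weights, followed by the standard LP. This works for arbitrary weights. Separately, we improve the threshold from $O(\sqrt{\Delta\alpha})$ to $O(\alpha+\sqrt{\Delta})$ (Corollary~\ref{cor:better}).
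\end{itemize}

\paragraph{Organization of material.} Section~\ref{sec:prelim} fixes notation and lists the classical facts that we use. Section~\ref{sec:stable} treats stable instances on the three graph classes, and Section~\ref{sec:certified} gives the certified algorithm. Section~\ref{sec:summary} lists some questions.

\section{Preliminaries and definitions}\label{sec:prelim}

An instance is $\gamma$-stable with optimum $I^*$ if and only if
\begin{equation}\label{eq:stable}
\gamma\, w(S\setminus I^*)<w(I^*\setminus S)\qquad\text{for every independent set } S\neq I^*.
\end{equation}
Indeed, the perturbation most favorable to $S$ multiplies the weights outside $I^*$ by $\gamma$ and leaves the others alone. For $S=I^*$, both sides of~\eqref{eq:stable} are zero. Hence~\eqref{eq:stable} holds in expectation, still strictly, for any random independent set that differs from $I^*$ with positive probability.

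The \emph{standard LP} maximizes $\sum_u w_ux_u$ over $x\in[0,1]^V$, subject to $x_u+x_v\leq1$ for every edge $(u,v)$. We write $\one_{I^*}$ for the indicator vector of $I^*$, and we set
\[
\gain(x)=\sum_{u\notin I^*}w_ux_u,\qquad \loss(x)=\sum_{u\in I^*}w_u(1-x_u).
\]
The objective value of $x$ is then $w(I^*)+\gain(x)-\loss(x)$. For $P\subseteq V$, the set $N[P]$ consists of $P$ and all its neighbors.

In algorithmic statements, $\varepsilon$ is rational and the input weights are positive integers written in binary; rational weights reduce to this case by scaling. The integrality statements hold for real weights.

\paragraph{Approximation algorithms.} Weighted \MIS{} has an $O(\Delta\log\log\Delta/\log\Delta)$-approximation algorithm on graphs of maximum degree at most $\Delta$~\cite{Hall,Halp}. Like~\cite{AABCD}, we use it as a black box. If the black box is randomized, our algorithms are correct whenever all of their polynomially many calls to it succeed.

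\paragraph{Layers of a planar graph.} Embed $G$ in the plane, and let $L_i$ be the set of vertices on the outer face once $L_0,\dots,L_{i-1}$ have been removed. Every edge lies within a layer or joins two consecutive layers. A subgraph contained in $k$ consecutive layers has treewidth at most $3k-1$, and dynamic programming solves weighted \MIS{} on it with $2^{O(k)}\mathrm{poly}(n)$ arithmetic operations~\cite{Bak,Bod}.

\paragraph{The Sherali-Adams hierarchy.} Level $t$ of the hierarchy over the standard LP has a variable $Y_U$, standing for $\prod_{u\in U}x_u$, for each $U\subseteq V$ with $|U|\leq t+1$. It maximizes $\sum_u w_uy_u$, where $y_u=Y_{\{u\}}$. We need one standard property, also used in~\cite{AABCD}, and we need it only for Theorem~\ref{thm:SA}.

\begin{theorem}[\cite{BO}]\label{thm:BO}
If $Y$ is feasible at level $t$ and $H$ is a subgraph of $G$ of treewidth at most $t$, then there is a random independent set $S$ of $H$ with $\Pr[u\in S]=y_u$ for every vertex $u$ of $H$.
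\end{theorem}

(The vector $Y$ defines consistent distributions on the independent subsets of the bags of a tree decomposition. One samples the bags from the root down, conditioning each on the vertices that it shares with its parent.)

\section{Stable instances of \MIS{} on three classes of graphs}\label{sec:stable}

\subsection{A random exchange for $k$-colorable graphs}

\begin{lemma}\label{lem:color}
Let $G$ be $\gamma$-stable and $k$-colorable, with $k\geq2$. Every feasible solution $x\neq\one_{I^*}$ of the standard LP satisfies $\gamma\cdot\gain(x)<(k-1)\cdot\loss(x)$.
\end{lemma}
\begin{proof}
Choose one of the $k$ color classes $C$ and a threshold $\theta\in(0,1)$, uniformly and independently. Let
\[
A=\{u\in C\setminus I^*: x_u>\theta\},\qquad B=\{v\in I^*\setminus C: 1-x_v>\theta\}.
\]
If $v\in I^*$ is adjacent to $u\in A$, then $v\notin C$ and $1-x_v\geq x_u>\theta$, so $v\in B$. Thus $S=(I^*\setminus B)\cup A$ is independent. Since $x\neq\one_{I^*}$, it differs from $I^*$ with positive probability, and~\eqref{eq:stable} gives
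\[
\tfrac{\gamma}{k}\,\gain(x)=\gamma\,\E[w(A)]<\E[w(B)]=\tfrac{k-1}{k}\,\loss(x).\qedhere
\]
\end{proof}

For $\gamma=k-1$, the lemma says that every feasible $x\neq\one_{I^*}$ has value less than $w(I^*)$. This is the following theorem.

\begin{theorem}\label{thm:color}
On a $(k-1)$-stable instance on a $k$-colorable graph, $\one_{I^*}$ is the unique optimum of the standard LP.
\end{theorem}

The robust algorithm solves the LP, outputs the solution if it is integral, and declares the instance unstable otherwise. It needs no coloring. This proves Theorem~\ref{thm:main}(a).

\subsection{A perturbed LP for bounded-degree graphs}

In this section, all graphs have maximum degree at most $\Delta$, where $\Delta\geq1$, and so they are $(\Delta+1)$-colorable. We use the persistency property of Nemhauser and Trotter, whose short proof we include.

\begin{lemma}[\cite{NT}]\label{lem:NT}
If an instance has a unique maximum independent set $I^*$, and $x$ is optimal for its standard LP, then every vertex $u$ with $x_u>\frac12$ lies in $I^*$.
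\end{lemma}
\begin{proof}
Let $A=\{u\notin I^*:x_u>\frac12\}$ and $B=\{v\in I^*:x_v<\frac12\}$, and suppose that $A\neq\emptyset$. The edge constraints show that $(I^*\setminus B)\cup A$ is independent, so $w(A)<w(B)$. A tight edge with one end in $B$ has its other end in $A$. We may therefore raise $x$ on $B$ and lower it on $A$ by the same small amount. This increases the objective, a contradiction.
\end{proof}

The lemma says nothing when $x$ is the all-$\frac12$ vector. On a stable instance we can rule this out, because we may change the weights without changing $I^*$.

\begin{algorithm}[h]
\noindent\texttt{Boost}$(G)$:
\begin{enumerate}
\item If $V=\emptyset$, return $\emptyset$. Otherwise, let $I$ be the output of the approximation algorithm $\mathcal{A}$ on $G$.
\item Let $w'=\gamma w$ on $I$ and $w'=w$ elsewhere. Find an optimum $x$ of the standard LP for $w'$.
\item Let $P=\{u:x_u>\frac12\}$, and return $P\cup\texttt{Boost}(G-N[P])$.
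\end{enumerate}
\caption{Recovering $I^*$ on bounded-degree graphs}
\label{alg:boost}
\end{algorithm}

\begin{theorem}\label{thm:degree}
Let $\gamma\geq\sqrt{2\Delta\alpha}$ be an integer. If a polynomial-time algorithm $\mathcal{A}$ finds an $\alpha$-approximate solution on all $\gamma$-stable instances, then these instances can be solved exactly in polynomial time.
\end{theorem}
\begin{proof}
If $\gamma\geq\Delta$, Theorem~\ref{thm:color} applies. Otherwise we run Algorithm~\ref{alg:boost}. Lemma~\ref{lem:color}, for the all-$\frac12$ vector and $k=\Delta+1$, gives $\gamma\,w(V\setminus I^*)<\Delta\,w(I^*)$. Hence
\[
w(V)<\frac{2\Delta}{\gamma}\,w(I^*)\leq\frac{2\Delta\alpha}{\gamma}\,w(I)\leq\gamma\,w(I).
\]
In particular, $w'(I)>w'(V\setminus I)$. The LP value for $w'$ thus exceeds $w'(V)/2$, and so $P\neq\emptyset$. By Definition~\ref{def:stable}, $I^*$ is the unique optimum for $w'$, so $P\subseteq I^*$ by Lemma~\ref{lem:NT}.

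Applying~\eqref{eq:stable} to the independent sets that contain $P$ shows that $G-N[P]$, with the original weights, is $\gamma$-stable with optimum $I^*\setminus P$. By induction, the algorithm returns $I^*$ after at most $n$ rounds.
\end{proof}

With the algorithm of~\cite{Hall,Halp} as $\mathcal{A}$, this proves Theorem~\ref{thm:main}(b), with no bound on the weights. The next corollary goes beyond Theorem~\ref{thm:main}. It uses the fact that $\mathcal{A}$ has to perform well only on stable instances.

\begin{corollary}\label{cor:better}
Given an $\alpha$-approximation algorithm for all instances of maximum degree at most $\Delta$, one can solve the $\gamma$-stable ones in polynomial time for $\gamma=\max\{8\lceil\alpha\rceil,\lceil\sqrt{8\Delta}\,\rceil\}$. In particular, stability $O(\Delta\log\log\Delta/\log\Delta)$ suffices.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:degree}, it is enough to find a $4$-approximate solution on $\gamma$-stable instances. Run the given algorithm $\lceil\alpha\rceil$ times, each time deleting the vertices that it outputs, and let $U$ be the union of the outputs. Then $w(U)\geq w(I^*)/2$. Indeed, otherwise the set $I^*\setminus U$ has weight above $w(I^*)/2$ and is available in every run, so each of the $\lceil\alpha\rceil$ disjoint outputs has weight above $w(I^*)/(2\alpha)$, a contradiction.

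By~\eqref{eq:stable}, each output has weight at most $w(I^*)/\gamma$ outside $I^*$. So $U\setminus I^*$ is a vertex cover of $G[U]$ of weight at most $w(I^*)/8$. The $2$-approximation algorithm for weighted Vertex Cover~\cite{BE} finds a cover $X$ of $G[U]$ with $w(X)\leq w(I^*)/4$. The set $U\setminus X$ is independent and has weight at least $w(I^*)/4$.
\end{proof}

\subsection{Iterating Baker's scheme on planar graphs}

Let $G$ be planar, let $\gamma=1+\varepsilon$, and let $k\geq3$ be an integer. For $j\in\{0,\dots,k-1\}$, let $D_j$ be the union of the layers $L_i$ with $i\equiv j$ or $i\equiv j+1 \pmod k$. Every vertex lies in exactly two of the $k$ sets $D_j$. For an independent set $I$, define
\[
G_j(I)=G-(D_j\setminus I).
\]
If $i\equiv j\pmod k$, then $G_j(I)$ has no edge between $L_i$ and $L_{i+1}$, since both ends of such an edge would lie in $I$. Thus, although $G_j(I)$ contains all of $I$, each of its components lies within $k$ consecutive layers.

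Let $\Step(I,w)$ be a heaviest set, under $w$, among all independent sets of the graphs $G_0(I),\dots,G_{k-1}(I)$. It is independent in $G$, and it can be computed with $2^{O(k)}\mathrm{poly}(n)$ operations.

\begin{lemma}\label{lem:step}
For any positive weights $w$ and any independent sets $I$ and $S$,
\begin{equation}\label{eq:step}
w(\Step(I,w))\geq w(S)-\tfrac2k\,w(S\setminus I).
\end{equation}
In particular, if $w(\Step(I,w))\leq w(I)$, then
\begin{equation}\label{eq:fixed}
\left(1-\tfrac2k\right)w(S\setminus I)\leq w(I\setminus S).
\end{equation}
\end{lemma}
\begin{proof}
The part of $S$ that survives in $G_j(I)$ has weight $w(S)-w((S\setminus I)\cap D_j)$. Averaging over $j$ gives~\eqref{eq:step}. To get~\eqref{eq:fixed}, bound the left side of~\eqref{eq:step} by $w(I)$ and subtract $w(S\cap I)$ from both sides.
\end{proof}

For the algorithms we take $k=\lceil4\gamma/\varepsilon\rceil$, so that $\frac4k\leq1-\frac1\gamma$. This also gives $\gamma(1-\frac2k)\geq1$.

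\begin{algorithm}[h]
\begin{enumerate}
\item Let $I:=\emptyset$. Repeat $I:=\Step(I,w)$ a total of $\lfloor\log_2w(V)\rfloor+1$ times.
\item Let $w'=w$ on $I$ and $w'=\gamma w$ elsewhere.
\item If $w'(\Step(I,w'))\leq w'(I)$, return $I$. Otherwise, declare that $G$ is not $\gamma$-stable.
\end{enumerate}
\caption{A robust algorithm for planar graphs}
\label{alg:planar}
\end{algorithm}

\begin{theorem}\label{thm:planar}
Algorithm~\ref{alg:planar} is a robust algorithm for $(1+\varepsilon)$-stable planar instances. Its running time is $2^{O(1/\varepsilon)}$ times a fixed polynomial in the input size.
\end{theorem}
\begin{proof}
Suppose that $G$ is $\gamma$-stable. For every independent set $I$, inequality~\eqref{eq:stable} gives
\[
w(I^*)-w(I)=w(I^*\setminus I)-w(I\setminus I^*)\geq\left(1-\tfrac1\gamma\right)w(I^*\setminus I)\geq\tfrac4k\,w(I^*\setminus I),
\]
while~\eqref{eq:step} gives $w(I^*)-w(\Step(I,w))\leq\frac2k\,w(I^*\setminus I)$. So each repetition at least halves the gap $w(I^*)-w(I)$. The gap is a non-negative integer, initially at most $w(V)$, so the loop ends with $I=I^*$. Since $I^*$ is also optimal for the perturbation $w'$, the algorithm returns it.

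Now suppose that the algorithm returns $I$ on an arbitrary input. By~\eqref{eq:fixed} for the weights $w'$, every independent set $S$ satisfies $w(S\setminus I)\leq(1-\frac2k)\gamma\,w(S\setminus I)\leq w(I\setminus S)$. Hence $I$ is a maximum independent set.

The algorithm makes $\lfloor\log_2w(V)\rfloor+2$ calls to $\Step$, which gives the time bound.
\end{proof}

For the integrality statement, we apply the same deletion with $I=I^*$.

\begin{theorem}\label{thm:SA}
On a $(1+\varepsilon)$-stable planar instance, every optimal solution of level $3\lceil2/\varepsilon\rceil+5$ of the Sherali-Adams hierarchy has $y=\one_{I^*}$.
\end{theorem}
\begin{proof}
Here we take $k=\lceil2/\varepsilon\rceil+2$, so that the level is $3k-1$ and $\gamma(1-\frac2k)\geq1$. Consider a feasible solution with $y\neq\one_{I^*}$. Choose $j$ uniformly at random, and use Theorem~\ref{thm:BO} to draw an independent set $S$ of $G_j(I^*)$, a graph of treewidth at most $3k-1$. Then $\Pr[u\in S]$ equals $y_u$ for $u\in I^*$ and $(1-\frac2k)y_u$ for $u\notin I^*$. So $S\neq I^*$ with positive probability, and~\eqref{eq:stable} gives
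\[
\gain(y)\leq\gamma\left(1-\tfrac2k\right)\gain(y)=\gamma\,\E[w(S\setminus I^*)]<\E[w(I^*\setminus S)]=\loss(y).
\]
The solution therefore has value less than $w(I^*)$, and it is not optimal.
\end{proof}

\section{A certified algorithm for planar \MIS{}}\label{sec:certified}

The certified algorithm runs the same iteration until it stops improving.

\begin{theorem}\label{thm:certified}
Planar \MIS{} with integer weights has a deterministic $(1+\varepsilon)$-certified algorithm that uses $2^{O(1/\varepsilon)}\mathrm{poly}(n)\cdot w(V)$ arithmetic operations.
\end{theorem}
\begin{proof}
Take $\gamma$ and $k$ as in Algorithm~\ref{alg:planar}. Start from $I=\emptyset$, and replace $I$ by $\Step(I,w)$ as long as this increases its weight, which happens at most $w(V)$ times. At the end,~\eqref{eq:fixed} gives $w(S\setminus I)\leq\gamma\,w(I\setminus S)$ for every independent set $S$. This says that $I$ is a maximum independent set for the perturbation that multiplies the weights on $I$ by $\gamma$. We output $I$ and this perturbation.
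\end{proof}

Theorems~\ref{thm:planar}, \ref{thm:SA} and~\ref{thm:certified} give part~(c), which completes the proof of Theorem~\ref{thm:main}.

\section{Summary and open problems}\label{sec:summary}

The recovery results of~\cite{AABCD} follow from small changes to classical tools: an exchange along a random color class, the standard LP with perturbed weights, and Baker's scheme with the current solution protected. Our arguments leave two questions unanswered. Can the term $\sqrt{\Delta}$ be removed from Corollary~\ref{cor:better}, so that every $\alpha$-approximation algorithm solves $O(\alpha)$-stable instances? And can the certified planar algorithm, like the robust one, be made polynomial in $\log w(V)$? Our proof that the gap halves uses stability, so it does not apply there.

\begin{thebibliography}{99}

\bibitem{AABCD} H.~Angelidakis, P.~Awasthi, A.~Blum, V.~Chatziafratis and C.~Dan. Bilu-Linial stability, certified algorithms and the Independent Set problem. In \emph{ESA}, LIPIcs 144, 7:1--7:16, 2019. arXiv:1810.08414.

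\bibitem{Bak} B.~S.~Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1):153--180, 1994.

\bibitem{BE} R.~Bar-Yehuda and S.~Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms}, 2(2):198--203, 1981.

\bibitem{BO} D.~Bienstock and N.~Ozbay. Tree-width and the Sherali-Adams operator. \emph{Discrete Optimization}, 1(1):13--21, 2004.

\bibitem{BL} Y.~Bilu and N.~Linial. Are stable instances easy? In \emph{Innovations in Computer Science}, 2010. arXiv:0906.3162.

\bibitem{Bod} H.~L.~Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{BJV} B.~M.~Bumpus, B.~M.~P.~Jansen and J.~Venne. Fixed-parameter tractable certified algorithms for covering and dominating in planar graphs and beyond. In \emph{SWAT}, LIPIcs 294, 19:1--19:16, 2024.

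\bibitem{Hall} M.~M.~Halld\'orsson. Approximations of weighted independent set and hereditary subset problems. \emph{J. Graph Algorithms Appl.}, 4(1):1--16, 2000.

\bibitem{Halp} E.~Halperin. Improved approximation algorithms for the vertex cover problem in graphs and hypergraphs. \emph{SIAM J. Comput.}, 31(5):1608--1623, 2002.

\bibitem{Hoc} D.~S.~Hochbaum. Efficient bounds for the stable set, vertex cover and set packing problems. \emph{Discrete Appl. Math.}, 6(3):243--254, 1983.

\bibitem{MagM} A.~Magen and M.~Moharrami. Robust algorithms for Max Independent Set on minor-free graphs based on the Sherali-Adams hierarchy. In \emph{APPROX}, 2009.

\bibitem{MM} K.~Makarychev and Y.~Makarychev. Certified algorithms: worst-case analysis and beyond. In \emph{ITCS}, LIPIcs 151, 49:1--49:14, 2020.

\bibitem{MMV} K.~Makarychev, Y.~Makarychev and A.~Vijayaraghavan. Bilu-Linial stable instances of Max Cut and Minimum Multiway Cut. In \emph{SODA}, 2014.

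\bibitem{NT} G.~L.~Nemhauser and L.~E.~Trotter. Vertex packings: structural properties and algorithms. \emph{Math. Programming}, 8:232--248, 1975.

\end{thebibliography}

\end{document}
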